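\documentclass[12pt, a4paper]{amsart}

\usepackage[hmargin=30mm, vmargin=25mm, includefoot, twoside]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{times}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{tw}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{mtw}{Main Theorem}
\theoremstyle{definition}
\newtheorem{de}[lem]{Definition}

\newcommand{\xz}{X^{(0)}}
\newcommand{\xj}{X^{(1)}}
\newcommand{\dw}{d_{\mathcal W}}
\DeclareMathOperator{\gi}{girth}

\begin{document}

\title[A short proof of the Haagerup property]{A short proof of the Haagerup property for graphical small cancellation groups with a lacunary walling}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Arzhantseva and Osajda that a graphical presentation with the lacunary walling condition defines a group acting properly on a space with walls, and hence a group with the Haagerup property. We also recover their linear separation property, with a constant twice as large. The proof starts from van Kampen's lemma and Euler's formula. It uses no cubical small cancellation theory, no hypergraphs and no hypercarriers.
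\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

The aim of this note is to give an elementary and self-contained proof of the main result of Arzhantseva and Osajda~\cite{AO14}.

A discrete group has the \emph{Haagerup property} if it acts properly by affine isometries on a Hilbert space. Countable groups with this property satisfy the strong Baum-Connes conjecture~\cite{HK}. Classical $C'(1/6)$--groups have it: this is due to Wise~\cite{W04} for finite presentations, and to Arzhantseva and Osajda~\cite{AO15} for infinite ones. Graphical small cancellation groups, whose relators are graphs rather than cycles, can be infinite and have Kazhdan's property~(T)~\cite{Gro,OW}. Some hypothesis on the graphs is therefore needed.

\begin{mtw}[\cite{AO14}]
If a finitely generated group $G$ has a graphical presentation with the lacunary walling condition (Definitions~\ref{d:cond} and~\ref{d:pres}), then $G$ admits a proper action on a space with walls, and so has the Haagerup property.
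\end{mtw}

As in~\cite{AO14}, this follows from a statement about complexes, the \emph{linear separation property}.

\begin{tw}\label{t:linear}
Let $X$ satisfy the lacunary walling condition, with compatibility constant $M$. Then the path metric $d$ and the wall pseudo-metric $\dw$ on $\xz$ satisfy
\[
M\cdot d\leqslant \dw\leqslant d .
\]
\end{tw}

The original proof gives the constant $M/2$. It verifies the generalized $B(6)$ condition in order to import several theorems from Wise's cubical small cancellation theory~\cite{W21}: relators embed, walls separate, hypergraphs of walls are trees, and hypercarriers are convex. It then assigns a neighborhood to each edge of a geodesic, estimates the density of separating walls in it by a case analysis, and applies a local-to-global density principle. Osajda~\cite[Section 5]{Osa} later adapted the same scheme to obtain properness of $\dw$ under a weaker hypothesis. We know of no other proof.

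We keep Wise's walls and, following~\cite{AO15,AO14}, we count the edges of a geodesic whose walls meet it only once. The simplification has three sources.
\begin{itemize}
\item Walls separate for a parity reason, so nothing about their shape has to be known.
\item The count needs one geometric fact: a wall and a geodesic that leave a relator and meet again must leave it at almost the same place (Lemma~\ref{l:gallery}). Otherwise a greedy walk along the wall closes up the geodesic to a loop forbidden by Greendlinger's lemma. This replaces the theorems on hypergraphs and hypercarriers.
\item An edge whose wall returns to the geodesic is charged to the first relator on the way, and the charges are summed over disjoint intervals. This replaces the neighborhoods, the case analysis and the density principle.
\end{itemize}
Diagrams appear only in the proof of Greendlinger's lemma, which is standard and is included for completeness.

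\medskip
\noindent
{\bf Organisation.}
In \S~\ref{s:prelim}, we recall small cancellation complexes and show that certain broken geodesics are never closed. In \S~\ref{s:wall}, we construct the walls and prove Lemma~\ref{l:gallery}. Theorem~\ref{t:linear} is proved in \S~\ref{s:lsp}, and Main Theorem in \S~\ref{s:Haa}.

\section{Small cancellation complexes}
\label{s:prelim}

\subsection{\texorpdfstring{$C'(\overline\lambda)$}{C'(lambda)}--complexes}
\label{s:cpl}

The setting is that of~\cite{AO14}. We are given a connected simplicial graph $\xj$ and a family of locally injective maps $r\to\xj$ of finite connected graphs, called \emph{relators}. The \emph{complex} $X$ is obtained by attaching a cone over each relator, and it is assumed to be simply connected. Relators that are isomorphic over $\xj$ are regarded as equal. Relators that are trees play no role and are discarded.

The length of a path $\sigma$ is denoted by $|\sigma|$. A path is \emph{reduced} if it does not backtrack; a reduced closed path is still allowed to have mutually inverse first and last edges. We write $d$ for the path metric on the vertex set $\xz$. Distances to edges are measured to their nearest endpoints.

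A reduced path in $\xj$ is a \emph{piece} if it has two lifts, to relators $r$ and $s$ (possibly $r=s$), that are not matched by any isomorphism $r\to s$ over $\xj$. The lifts are called pieces too. Given $\overline\lambda=(\lambda(r))_r$ with $\lambda(r)>0$, we put
\[
\ell(r):=\lambda(r)\cdot\gi r .
\]
The \emph{$C'(\overline\lambda)$--condition} says that each piece in $r$ is shorter than $\ell(r)$.

\emph{In this section $X$ satisfies the $C'(\overline\lambda)$--condition with all $\lambda(r)\leqslant 1/10$.}

\subsection{Greendlinger's lemma}

Call a path in a relator $s$ \emph{almost geodesic} if it consists of a geodesic of $s$ followed by at most two pieces. The next statement is a weak form of the graphical Greendlinger lemma; see~\cite{Oll,Gru,OP}. The merging of faces in its proof comes from~\cite{Oll,Gru}, and the count is Strebel's curvature formula~\cite{Str}.

\begin{lem}[Greendlinger]
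\label{l:green}
Every nontrivial reduced closed path $c$ in $\xj$ has a subpath with a lift to a relator that is not almost geodesic.
\end{lem}

\begin{proof}
By van Kampen's lemma~\cite[Section V.1]{LS}, there is a finite connected plane graph $D$ mapping to $\xj$ such that the outer boundary, read from a vertex $o$, maps to $c$, and the boundary of each bounded face comes with a closed lift to a relator. Take such a $D$ with the fewest edges.

Boundaries of bounded faces map to cyclically reduced paths. Indeed, two consecutive edges with inverse images could be folded together across the face. (If they bound a bigon, discard its interior; if they coincide, delete this edge.) As $c$ is reduced, no vertex other than $o$ has degree one. Moreover, an arc between two different bounded faces maps to a piece, since otherwise we could delete it and merge the faces.

Consider the blocks $B$ of $D$ having a vertex $v$ such that no other vertex of $B$ is $o$ or a cut vertex of $D$. These are the leaves of the block tree rooted at $o$. None is a single edge, so all are $2$--connected. Choose an innermost one. Its bounded faces are faces of $D$, because a part of $D$ hanging from $v$ inside $B$ would contain another such block.

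Cut $B$ into arcs at $v$ and at the vertices of degree at least $3$. If there are $V$ such vertices, $E$ arcs and $F$ bounded faces, then $2E\geqslant 3V-1$ and $V-E+F=1$. Let a bounded face $\Pi$ have $j(\Pi)$ arcs on the outer cycle of $B$ and $i(\Pi)$ other arcs. Then
\[
\sum_\Pi\bigl(6-i(\Pi)-2j(\Pi)\bigr)=6F-2E=6+4E-6V\geqslant 4 .
\]
Two outer arcs of a face can be consecutive only at $v$, and only if $v$ has degree $2$ in $B$. So the faces with $j\geqslant2$ have $i\geqslant 2$ and contribute at most $0$, apart from at most one, which contributes at most $2$. Hence some face has $j\leqslant 1$ and $i+2j\leqslant 5$.

The boundary of this face lifts to a closed path of length at least $\gi s\geqslant 10\,\ell(s)$ in a relator $s$, so its arcs are not all pieces. Therefore $j=1$, $i\leqslant 3$, and the outer arc borders the unbounded face of $D$. It does not have $o$ in its interior, so it maps to a subpath of $c$. Its lift $\sigma$ is longer than $7\ell(s)$, and the ends of $\sigma$ are less than $3\ell(s)$ apart in $s$. If $\sigma$ were almost geodesic, its geodesic part would be shorter than $5\ell(s)$, and $\sigma$ would be shorter than $7\ell(s)$.
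\end{proof}

\subsection{Broken geodesics}

A piece in $s$ is a geodesic of $s$, being reduced and shorter than half the girth. Consequently:
\begin{itemize}
\item[$(*)$] if a path is a geodesic of $\xj$, or lifts to a geodesic of some relator, then all its lifts to relators are geodesics.
\end{itemize}
By $(*)$ and Lemma~\ref{l:green}, a nontrivial geodesic of a relator cannot map to a closed path. Thus relators embed, and we treat them from now on as subgraphs of $\xj$. A reduced path lying in two different relators is a piece.

\begin{lem}[Broken geodesics]
\label{l:broken}
Let $c=\alpha_0\alpha_1\cdots\alpha_n$, $n\geqslant 1$, be a path in which $\alpha_0$ is a possibly trivial geodesic of $\xj$ and, for $i\geqslant1$, $\alpha_i$ is a nontrivial geodesic of a relator $r_i$. Suppose that
\begin{enumerate}[\rm(i)]
\item no edge of $\alpha_{i-1}$ lies in $r_i$, for $1\leqslant i\leqslant n$;
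\item $|\alpha_i|\geqslant\ell(r_i)$, for $2\leqslant i\leqslant n$.
\end{enumerate}
Then $c$ is not closed.
\end{lem}

\begin{proof}
By (i), $c$ is reduced. Let $\sigma$ be a nontrivial subpath of $c$ lying in a relator $s$, and write $\sigma=\sigma_j\cdots\sigma_k$ with $\sigma_i$ a nontrivial subpath of $\alpha_i$. By $(*)$, $\sigma_j$ is a geodesic of $s$. For $j<i\leqslant k$, the relator $s$ contains an edge of $\alpha_{i-1}$, so $s\neq r_i$ and $\sigma_i$ is a piece. If $k\geqslant j+3$, then $\alpha_{j+2}=\sigma_{j+2}$ is a piece, contrary to (ii). Hence every such $\sigma$ is almost geodesic, and $c$ is not closed by Lemma~\ref{l:green}.
\end{proof}

The case $n=1$ gives the well-known convexity of relators (cf.~\cite{GS,W21}).

\begin{cor}[Relators are convex]
\label{c:convex}
A geodesic of $\xj$ with both ends in a relator $r$ lies in $r$. If a vertex $z$ and an edge $e$ both lie in $r\cap s$, for a relator $s\neq r$, then
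\begin{equation}
\label{e:piece}
d(z,e)+1<\ell(r).
\end{equation}
\end{cor}

\begin{proof}
If the geodesic leaves $r$, it has a nontrivial subpath $\alpha_0$ with both ends, but no edge, in $r$. Closing it up by a geodesic $\alpha_1$ of $r$ contradicts Lemma~\ref{l:broken}. It follows that a shortest path from $z$ to $e$, extended by $e$, is a reduced path in $r\cap s$, and thus a piece.
\end{proof}

\section{Walls}
\label{s:wall}

A \emph{space with walls}~\cite{HP} is a set with a family $\mathcal W$ of partitions into two parts, such that the number $\dw(x,y)$ of partitions separating $x$ from $y$ is always finite.

\subsection{Walls in relators}

A \emph{cut} in a graph is the set of all edges joining the two parts, called \emph{sides}, of a partition of the vertices. From now on every relator is a \emph{graph with walls}: its edge set is partitioned into cuts, called its \emph{walls}. Relators regarded as equal carry the same walls.

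\begin{de}[$(\beta,\delta)$--separation, {\cite[Definition 3.1]{AO14}}]
\label{d:sep}
Let $\beta\in(0,1/2]$ and $\delta\in(0,1)$. The complex $X$ has the \emph{$(\beta,\delta)$--separation property} if each relator $r$ satisfies:
\begin{itemize}
\item ($\beta$--condition) $d(e,f)+1\geqslant\beta\cdot\gi r$ whenever $e\neq f$ lie in one wall of $r$;
\item ($\delta$--condition) on a geodesic $I$ of $r$, at most $\delta|I|$ edges share their wall of $r$ with another edge of $I$.
\end{itemize}
\end{de}

\subsection{Walls in \texorpdfstring{$X$}{X}}

Following Wise~\cite{W04,W21}, consider the equivalence relation on the edges of $\xj$ generated by lying in a common wall of a relator. Its classes are the \emph{walls} of $X$. They separate by a standard parity argument.

\begin{prop}
\label{p:sww}
Every wall $w$ of $X$ is a cut in $\xj$.
\end{prop}

\begin{proof}
For each relator $r$, the set $w\cap r$ is a disjoint union of cuts in $r$, so closed paths in $r$ cross $w$ an even number of times. These paths normally generate $\pi_1(\xj)$, because $X$ is simply connected. Hence every closed path crosses $w$ an even number of times. The parity of the number of crossings on a path from a base vertex now defines the two sides.
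\end{proof}

Let $\mathcal W$ be the family of the resulting partitions of $\xz$. A wall separating two vertices meets every path between them. Thus $\dw\leqslant d$, and $(\xz,\mathcal W)$ is a space with walls.

\subsection{Galleries}

A \emph{gallery} (cf.~\cite{MS}) is a sequence $e_0,r_1,e_1,\ldots,r_n,e_n$ in which $e_{i-1}$ and $e_i$ are different edges in one wall of the relator $r_i$, and $r_i\neq r_{i+1}$. Any two different edges in a wall of $X$ are joined by a gallery: take a shortest chain showing that they are equivalent.

In the proof of \cite[Lemma 4.2]{AO14}, the counterpart of part (1) below is deduced from Wise's theorems on hypergraphs and hypercarriers.

\begin{lem}[Walls and geodesics exit together]
\label{l:gallery}
Let $X$ satisfy the $\beta$--condition and the $C'(\overline\lambda)$--condition with all $\lambda(r)\leqslant\beta/5$. Let $e_0,r_1,\ldots,r_n,e_n$ be a gallery with $n\geqslant2$, and let $y$ be a vertex of $e_n$.
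\begin{enumerate}[\rm(1)]
\item If a geodesic $\alpha_0$ from $y$ to a vertex $z\in r_1$ has no edge in $r_1$, then $z\in r_2$.
\item The vertex $y$ does not lie in $r_1$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\beta/5\leqslant 1/10$, the results of Section~\ref{s:prelim} apply.

(1) Suppose that $z\notin r_2$. We walk from $z_0:=z$ back to $y$ greedily. For $1\leqslant i<n$, let $\alpha_i$ be a shortest path in $r_i$ from $z_{i-1}$ to $r_i\cap r_{i+1}$, and let $z_i$ be its end. Let $\alpha_n$ be a shortest path in $r_n$ from $z_{n-1}$ to $z_n:=y$. Then $\alpha_1$ is nontrivial, and no edge of $\alpha_{i-1}$ lies in $r_i$. For $2\leqslant i\leqslant n$, the $\beta$--condition and \eqref{e:piece}, together with $d(z_n,e_n)=0$, give
\[
5\ell(r_i)\leqslant\beta\cdot\gi r_i\leqslant 1+d(e_{i-1},z_{i-1})+|\alpha_i|+d(z_i,e_i)<|\alpha_i|+2\ell(r_i).
\]
So $|\alpha_i|>\ell(r_i)$, and the closed path $\alpha_0\alpha_1\cdots\alpha_n$ contradicts Lemma~\ref{l:broken}.

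(2) Suppose that $y\in r_1$. Applying (1), with $\alpha_0$ trivial, to successive tails of the gallery, we get $y\in r_i$ for all $i$. Then $y$ and $e_{n-1}$ lie in $r_{n-1}\cap r_n$, so $d(e_n,e_{n-1})+1<\ell(r_n)$ by~\eqref{e:piece}. This violates the $\beta$--condition.
\end{proof}

\section{Linear separation property}
\label{s:lsp}

\begin{de}[Lacunary walling, {\cite[Definition 4.1]{AO14}}]
\label{d:cond}
The complex $X$ satisfies the \emph{lacunary walling condition} if $\xj$ has bounded degree and there are $\beta\in(0,1/2]$, $\delta,M\in(0,1)$, $K>0$ and numbers $\lambda(r)\in(0,\beta/2)$ such that:
\begin{itemize}
\item (Small cancellation) the $C'(\overline\lambda)$--condition holds;
\item (Lacunarity) in each relator $r$, balls of radius $\ell(r)$ have at most $K\cdot\gi r$ edges;
\item (Separation) the $(\beta,\delta)$--separation property holds;
\item (Compatibility) $(1-\delta-M)(\beta-\lambda(r))\geqslant 2K+4\lambda(r)$ for each relator $r$.
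\end{itemize}
\end{de}

\noindent
{\bf Remarks.}
1) Compatibility forces $0<1-\delta-M<1$, and then $\lambda(r)<\beta/5$. So everything proved above applies to $X$.

\smallskip
\noindent
2) In~\cite{AO14} it is also required that walls of relators have connected sides, and that the $\lambda(r)$ be at most $1/24$ and small enough for Wise's generalized $B(6)$ condition to hold. We need neither. Our conventions that the walls of a relator partition its edges, and are respected by isomorphisms over $\xj$, are part of that $B(6)$ condition.

\smallskip
\noindent
3) In~\cite{AO14} the sides of a wall of $X$ are the two components of its complement. By Proposition~\ref{p:sww} they agree with ours, so $\dw$ is the same pseudo-metric.

\medskip

Let $X$ satisfy the lacunary walling condition, and fix a geodesic $\gamma$ between vertices $p$ and $q$. If a relator $r$ meets $\gamma$, then $I_r:=r\cap\gamma$ is a subpath of $\gamma$ and a geodesic of $r$, by Corollary~\ref{c:convex}. An edge $e$ of $I_r$ is \emph{charged to $r$} if its wall in $r$ contains an edge $f\neq e$ such that
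\begin{enumerate}[(a)]
\item $f$ lies in $I_r$, or
\item $d(z,f)+1<\ell(r)$ for an endpoint $z$ of $I_r$.
\end{enumerate}
Let $B_r$ be the set of edges charged to $r$.

\subsection{Local estimate}

The two bounds combined in the next proof are taken from \cite[Section 4]{AO14}.

\begin{lem}[Charge of a relator]
\label{l:local}
If $B_r\neq\emptyset$, then $|B_r|\leqslant(1-M)\bigl(|I_r|-\ell(r)\bigr)$.
\end{lem}

\begin{proof}
At most $\delta|I_r|$ edges of $B_r$ satisfy (a). The others lie in pairwise different walls of $r$, so their edges $f$ are pairwise different. These edges $f$ lie in two balls of radius $\ell(r)$ in $r$. By lacunarity,
\[
|B_r|\leqslant\delta|I_r|+2K\cdot\gi r .
\]
Now take $e\in B_r$ and its edge $f$. Each of (a) and (b) implies $d(e,f)+1\leqslant|I_r|+\ell(r)$. By the $\beta$--condition,
\[
|I_r|\geqslant(\beta-\lambda(r))\cdot\gi r .
\]
Compatibility therefore gives $2K\cdot\gi r\leqslant(1-\delta-M)|I_r|-4\ell(r)$. Hence $|B_r|\leqslant(1-M)|I_r|-4\ell(r)$, which implies the claim.
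\end{proof}

\subsection{Global estimate}

\begin{proof}[Proof of Theorem~\ref{t:linear}]
Call an edge $e$ of $\gamma$ \emph{bad} if its wall in $X$ contains another edge $e'$ of $\gamma$. The edges that are not bad lie in pairwise different walls, each of which separates $p$ from $q$ by Proposition~\ref{p:sww}. Since $\dw\leqslant d$, it suffices to show that at most $(1-M)|\gamma|$ edges are bad.

Let $e$ be bad, and take a gallery $e=e_0,r_1,\ldots,r_n,e_n=e'$. We claim that $e$ is charged to $r_1$, with $f=e_1$. If $n=1$, then (a) holds. If $n\geqslant2$, then a vertex $y$ of $e'$ lies outside $I_{r_1}$ by Lemma~\ref{l:gallery}(2). Follow $\gamma$ from $y$ to the nearer endpoint $z$ of $I_{r_1}$. By Lemma~\ref{l:gallery}(1), $z$ lies in $r_1\cap r_2$. So does $e_1$, and \eqref{e:piece} gives (b).

Choose different relators $s_1,\ldots,s_m$ such that the sets $B_{s_i}$ are nonempty and cover the bad edges. Number them in the order in which the intervals $I_{s_i}$ begin along $\gamma$. An earlier interval can meet $I_{s_i}$ only in an initial segment of $I_{s_i}$, and this segment is a piece. So at least $|I_{s_i}|-\ell(s_i)$ edges of $I_{s_i}$ lie in no earlier interval. By Lemma~\ref{l:local}, the number of bad edges is at most
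\[
\sum_{i=1}^m|B_{s_i}|\leqslant(1-M)\sum_{i=1}^m\bigl(|I_{s_i}|-\ell(s_i)\bigr)\leqslant(1-M)|\gamma| .\qedhere
\]
\end{proof}

\section{Main result: the Haagerup property}
\label{s:Haa}

\begin{tw}
\label{t:haag}
Let $X$ satisfy the lacunary walling condition, and let a group $G$ act properly on $\xj$, permuting the relators together with their walls. Then the action of $G$ on $(\xz,\mathcal W)$ is proper, and $G$ has the Haagerup property.
\end{tw}

\begin{proof}
The action preserves $\mathcal W$. Fix a vertex $x$. By Theorem~\ref{t:linear}, $\dw(x,gx)\leqslant R$ implies $d(x,gx)\leqslant R/M$. Since $\xj$ is locally finite, this holds for only finitely many $g\in G$. So the action on $(\xz,\mathcal W)$ is proper.

The last step is due to Bo\.zejko-Januszkiewicz-Spatzier~\cite{BJS} and Haglund-Paulin-Valette (see~\cite{CMV}). Let $\mathcal H$ be the set of sides of walls, and let $\chi_x$ be the indicator function of the set of sides containing $x$. Then $b(g):=\chi_{gx}-\chi_x$ is a cocycle for the permutation representation on $\ell^2(\mathcal H)$, and $\|b(g)\|^2=2\dw(x,gx)$. The associated affine isometric action is thus proper.
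\end{proof}

\begin{de}[Lacunary walling of a presentation]
\label{d:pres}
A \emph{graphical presentation} consists of a finite connected graph $Y^{(1)}$ and locally injective maps $r_i\to Y^{(1)}$ of finite connected graphs, here graphs with walls. It defines the group $G=\pi_1(Y)$, where $Y$ is $Y^{(1)}$ with a cone attached over each $r_i$. The relators of the universal cover $X$ of $Y$ are the lifts of the $r_i$, each with the walls of $r_i$. The presentation satisfies the \emph{lacunary walling condition} if $X$ does.
\end{de}

\begin{proof}[Proof of Main Theorem]
The group $G$ acts freely on $\xj$ by deck transformations, and these permute the relators together with their walls. Apply Theorem~\ref{t:haag}.
\end{proof}

\end{document}
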